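\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Cd}{\mathcal{C}^{\dagger}}
\newcommand{\dd}{d^{\dagger}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\title[A short proof of metric WPD]{A short proof of metric weak proper discontinuity for pseudo-Anosov maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
I.~Choi showed that pseudo-Anosov maps satisfy a metric form of weak proper discontinuity (WPD) on the fine curve graph. We derive this theorem directly from the definition of a pseudo-Anosov map. The tools are Poincar\'e recurrence and the fact that a horizontal and a vertical crossing of a rectangle must meet. Neither the hyperbolicity of the graph nor its boundary is used.

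\medskip
\noindent{\bf MSC classes:} 20F67, 37E30, 57K20, 57M60
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed orientable surface of genus at least $1$. The subject of this note is the action of $\Homeo(S)$ on the fine curve graph $\Cd(S)$, whose vertices are the essential simple closed curves on $S$ themselves, rather than their isotopy classes.

The model for this action is that of the mapping class group on the classical curve graph. There, pseudo-Anosov classes are loxodromic by work of H.~Masur and Y.~Minsky \cite{MM99}. M.~Bestvina and K.~Fujiwara \cite{BF02} proved that they are also \emph{weakly properly discontinuous} (WPD): only finitely many mapping classes nearly fix two distant points of a pseudo-Anosov orbit. A short route to these classical results was later given by P.~Przytycki and A.~Sisto \cite{PS17}.

J.~Bowden, S.~Hensel and R.~Webb introduced $\Cd(S)$ in \cite{BHW22}, and related foliations on $S$ to points of its Gromov boundary in \cite{BHW24}. In the fine setting, infinitely many homeomorphisms fix any two given curves. I.~Choi \cite{Cho25} found that finiteness survives if one ignores small perturbations. To state his result, write $\dd$ for the distance in $\Cd(S)$ and put
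\[
\Stab_L(x,y):=\{g\in\Homeo(S): \dd(x,gx)<L \text{ and } \dd(y,gy)<L\}.
\]

\begin{defn}[\cite{Cho25}]
Fix a metric $d$ inducing the topology of $S$. An \emph{$\epsilon$-coarse identity} is a homeomorphism of $S$ that moves every point by $d$-distance less than $\epsilon$.
\end{defn}

\begin{thm}[{cf.\ \cite[Theorem 1.2]{Cho25}}]\label{thm:main}
Let $\varphi\in\Homeo(S)$ be pseudo-Anosov on $S\setminus P$, where $P\subseteq S$ is a finite $\varphi$-invariant set. Given $\epsilon>0$ and $x_0\in\Cd(S)$, there is $K>0$ with the following property. For every $L>0$ and every integer $N\ge K(L+1)$, there are finitely many $h_1,\dots,h_M\in\Homeo(S)$ such that
\[
\Stab_L(\varphi^{-N}x_0,\varphi^{N}x_0)\subseteq\{hh_i : 1\le i\le M,\ h \text{ is an $\epsilon$-coarse identity}\}.
\]
\end{thm}

Choi's statement provides some $N$ for each $L$; the linear bound is a by-product of our argument. The purpose of this note is to simplify the proof.

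Choi surrounds each point by a ring of strips and shows that curves close to $\varphi^{\pm N}x_0$ in $\Cd(S)$ traverse these strips \cite[Claims 3.4 and 3.5]{Cho25}. We keep both the rings and this intermediate statement, but replace its proof and the deduction of the theorem from it.

For the intermediate statement, Choi uses the description in \cite{BHW24} of the fixed points of $\varphi$ in $\partial\Cd(S)$, together with the target, escape and small width lemmas of that paper. We use a dichotomy instead. There is a finite family of rectangles such that every curve traverses one of them, vertically or horizontally. A fixed power $\varphi^k$ turns a curve of the first kind into one that traverses all of them vertically. A neighbor of the new curve cannot traverse any of them horizontally, so it is again of the first kind. Each application of $\varphi^k$ thus pays for one edge of $\Cd(S)$.

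For the deduction, Choi puts curves in general position and matches up the polygons that they bound. We observe that the coarse stabilizer is equicontinuous at scale $\epsilon$, and finish as in the Arzel\`a--Ascoli theorem. Neither step needs a local model of the singularities, nor any knowledge of the leaves of the foliations.

For the torus, S.~Hensel and F.~Le~Roux \cite{HL25} proved, independently of Choi, a metric WPD property for every loxodromic element of $\Homeo_0(\mathbb{T}^2)$, using fine markings and twist numbers. Their conclusion is boundedness in the large-scale geometry of the group, and we do not reprove it. Both papers motivated the recent work of Y.~Jia and Y.~Long \cite{JL26} on fine projection complexes.

\subsection*{Acknowledgement}
Besides the debt to \cite{Cho25} described above, the induction in Section~\ref{sec:proof} is modeled on the nesting argument for train tracks in \cite{MM99}. The relation in Lemma~\ref{lem:stretch} is the ``stretching along the paths'' of D.~Papini and F.~Zanolin from the theory of topological horseshoes (see \cite{PZ07}, and also \cite{KY01}). The lemma itself is a form of the classical mixing property of pseudo-Anosov maps \cite{FLP}; we include a direct proof.

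\section{Preliminaries}

A \emph{curve} is a non-nullhomotopic, topologically embedded circle in $S$. Two curves are adjacent in $\Cd(S)$ if they are disjoint or, when $S$ is the torus, if they meet in a single point and cross there. In particular, \emph{adjacent curves share at most one point}. The graph is connected \cite{BHW22}, and $\Homeo(S)$ acts on it by isometries.

We use three elementary facts. Every curve is disjoint from some other curve. Every embedded arc is contained in a curve. Finally, all curves have $d$-diameter at least some $\epsilon_0>0$, namely a Lebesgue number of a cover of $S$ by open discs.

Fix $\varphi$ as in Theorem~\ref{thm:main}, with stretch factor $\lambda>1$. Let $\Sigma$ be the finite $\varphi$-invariant set consisting of $P$ and the singularities of the two invariant measured foliations. The transverse measures give \emph{flat charts} on $S\setminus\Sigma$. Locally, the transition maps and $\varphi$ have the forms
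\begin{equation}\label{eqn:flat}
(u,v)\mapsto(\pm u,\pm v)+c
\qquad\text{and}\qquad
(u,v)\mapsto(\pm\lambda^{-1}u,\pm\lambda v)+c,
\end{equation}
respectively. The area $|du\,dv|$ is a finite $\varphi$-invariant measure, positive on nonempty open sets. This is all that we need to know about $\varphi$. Note that $\varphi^{-1}$ has the same description once $u$ and $v$ are exchanged.

\begin{defn}
A \emph{rectangle} is a subset $R\subseteq S\setminus\Sigma$ that a flat chart identifies with a product $I\times J$ of nondegenerate compact intervals. A set $X\subseteq S$ \emph{traverses $R$ vertically} if $X\cap R$ contains a path joining the bottom side of $R$ to the top side. It \emph{traverses $R$ horizontally} if $X\cap R$ contains a path joining the left side to the right side.
\end{defn}

By passing to a subpath, a set that traverses $I\times J$ vertically also traverses $I\times J'$ vertically for each subinterval $J'\subseteq J$. The same holds horizontally. The next fact is a standard consequence of the Brouwer fixed point theorem; see \cite{Mae84}.

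\begin{fact}\label{fact:cross}
If $X$ traverses $R$ vertically and $Y$ traverses $R$ horizontally, then $X$ and $Y$ meet in $R$.
\end{fact}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.62]
\fill[gray!25] (-2,1) rectangle (2,2);
\draw[thick] (-2,-2) rectangle (2,2);
\draw (-2,1)--(2,1) (-2,-1)--(2,-1) (1,-2)--(1,2) (-1,-2)--(-1,2);
\draw[red,thick] plot[smooth] coordinates {(0,0) (0.7,-0.3) (1.4,0.3) (0.2,0.8) (-0.3,1.5) (0.2,2.4)};
\fill[red] (0,0) circle (0.08);
\begin{scope}[shift={(6.5,0)}]
\fill[gray!25] (-1.8,-0.3) rectangle (1.8,0.3);
\draw[thick] (-1.8,-2) rectangle (1.8,2);
\draw[red,thick] (-0.9,-2)--(0.7,2);
\node at (1.25,0) {\small $Q$};
\node at (-1.3,1.5) {$R$};
\draw[->] (2.2,0)--(3.8,0) node[midway,above] {$\varphi^m$};
\end{scope}
\begin{scope}[shift={(12.5,0)}]
\fill[gray!25] (-0.27,-2) rectangle (0.27,2);
\draw[thick] (-1.8,-2) rectangle (1.8,2);
\draw[red,thick] (-0.04,-2)--(0.01,2);
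\node at (-1.25,1.5) {$R'$};
\end{scope}
\end{tikzpicture}
\caption{The proofs of Lemma~\ref{lem:net} (left) and Lemma~\ref{lem:stretch} (right).}
\end{figure}

\begin{lem}\label{lem:net}
For each $\epsilon>0$ there is a finite family $\mathcal R$ of rectangles such that every path-connected set $X\subseteq S$ with $\diam X\ge\epsilon$ traverses some member of $\mathcal R$, vertically or horizontally.
\end{lem}

\begin{proof}
Remove from $S$ pairwise disjoint open neighborhoods of the points of $\Sigma$, each of diameter less than $\epsilon$. The remaining set $Z$ is compact. Cover $Z$ by finitely many squares $(-r,r)^2$, each in its own flat chart and with its own $r$, whose doubles $[-2r,2r]^2$ are rectangles of diameter less than $\epsilon$. For each square, put in $\mathcal R$ the four rectangles
\[
[-2r,2r]\times\pm[r,2r],\qquad \pm[r,2r]\times[-2r,2r].
\]

The set $X$ is connected and lies in none of the removed neighborhoods, so it meets $Z$. Hence it contains a path that starts in one of the squares and leaves its double. Stop the path when it first reaches the boundary of the double, say on the top side. From its last visit to the level $v=r$ onward, it traverses $[-2r,2r]\times[r,2r]$ vertically. The other three sides are treated in the same way.
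\end{proof}

For rectangles $R$ and $R'$, write $R\xrightarrow{k}R'$ if $\varphi^kX$ traverses $R'$ vertically whenever $X$ traverses $R$ vertically. Arrows can be composed, and their labels add.

\begin{lem}\label{lem:stretch}
For each finite family $\mathcal R$ of rectangles there is $k\ge1$ such that $R\xrightarrow{k}R'$ for all $R,R'\in\mathcal R$.
\end{lem}

\begin{proof}
Say that two rectangles, possibly equal, \emph{overlap} if their interiors meet. As $S\setminus\Sigma$ is connected, we may add finitely many rectangles to $\mathcal R$ so that any two members are joined by a chain of members in which consecutive terms overlap. By repeating terms, we give all these chains the same number $n\ge1$ of steps. It now suffices to find one $m\ge 1$ such that $R\xrightarrow{m}R'$ for all overlapping pairs in $\mathcal R$, since then $k=nm$ works.

For each overlapping pair $(R,R')$, choose a nonempty open set $U_{R,R'}$ whose closure lies in both interiors. There are constants $0<\eta<D$, common to all pairs, such that in the coordinates of $R$ or of $R'$, each point of $U_{R,R'}$ is at distance between $\eta$ and $D$ from each side. Apply Poincar\'e recurrence to the map $\varphi\times\dots\times\varphi$ and the product of all the sets $U_{R,R'}$. We obtain one $m$ with $\lambda^{-m}D\le\eta$ such that each $U_{R,R'}$ contains a point $p$ with $\varphi^mp\in U_{R,R'}$.

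Fix such $R$, $R'$ and $p$. Use coordinates $R=I\times J$ centered at $p$, and $R'=I'\times J'$ centered at $\varphi^mp$. By \eqref{eqn:flat}, after reflecting coordinates if necessary, $\varphi^m$ is given near the origin by $A(u,v)=(\lambda^{-m}u,\lambda^mv)$. Each of the four intervals contains $[-\eta,\eta]$ and is contained in $[-D,D]$. Therefore
\[
Q:=I\times\lambda^{-m}J'\subseteq R
\qquad\text{and}\qquad
A(Q)=\lambda^{-m}I\times J'\subseteq R'.
\]
The maps $\varphi^m$ and $A$ from $Q$ to $S\setminus\Sigma$ are locally affine in flat charts and agree near $p$. Since $Q$ is connected, they agree on $Q$. If $X$ traverses $R$ vertically, then it traverses $Q$ vertically. So $\varphi^mX$ traverses $A(Q)$, and hence $R'$, vertically.
\end{proof}

\section{Proof}\label{sec:proof}

Theorem~\ref{thm:main} will follow from a statement about a single rectangle.

\begin{thm}\label{thm:traverse}
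For each rectangle $R_0$ and each curve $x_0$, there is $K>0$ such that the following hold whenever $L\ge0$ and $N\ge K(L+1)$.
\begin{enumerate}
\item Every curve $y$ with $\dd(y,\varphi^Nx_0)\le L$ traverses $R_0$ vertically.
\item Every curve $y$ with $\dd(y,\varphi^{-N}x_0)\le L$ traverses $R_0$ horizontally.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:traverse}]
Let $\mathcal R$ be given by Lemma~\ref{lem:net} for $\epsilon/3$. Let $K$ be twice the largest constant that Theorem~\ref{thm:traverse} assigns to a member of $\mathcal R$. Given $L>0$ and $N\ge K(L+1)$, that theorem applies to each member of $\mathcal R$ with $L+1$ in place of $L$. Put $W:=\Stab_L(\varphi^{-N}x_0,\varphi^Nx_0)$.

Choose a curve $x_1$ disjoint from $x_0$. Then the four open sets
\[
S\setminus(\varphi^Nx_a\cup\varphi^{-N}x_b),\qquad a,b\in\{0,1\},
\]
cover $S$. Their components are open and path-connected, and finitely many of these components, say $U_1,\dots,U_T$, already cover $S$. We claim that
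\begin{equation}\label{eqn:equi}
\diam(gU_t)<\epsilon/3\qquad\text{for all $g\in W$ and $1\le t\le T$}.
\end{equation}
Indeed, $gU_t$ is disjoint from $g\varphi^Nx_a$ and $g\varphi^{-N}x_b$ for some $a$ and $b$. These two curves are within distance $L+1$ of $\varphi^Nx_0$ and $\varphi^{-N}x_0$, respectively. So the first traverses every member of $\mathcal R$ vertically, and the second traverses every member horizontally. By Fact~\ref{fact:cross}, $gU_t$ traverses no member of $\mathcal R$ in either direction. The choice of $\mathcal R$ now gives \eqref{eqn:equi}.

Pick points $p_t\in U_t$, and partition $S$ into finitely many cells of diameter less than $\epsilon/3$. To $g\in W$, associate the ordered list of cells containing $gp_1,\dots,gp_T$. Finitely many lists occur; let $h_1,\dots,h_M\in W$ represent them all. If $g\in W$ has the same list as $h_i$, then for every $t$ and every $p\in U_t$,
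\[
d(gp,h_ip)\le d(gp,gp_t)+d(gp_t,h_ip_t)+d(h_ip_t,h_ip)<\epsilon .
\]
Thus $gh_i^{-1}$ is an $\epsilon$-coarse identity, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:traverse}]
It is enough to prove (1), because (2) is the same statement for $\varphi^{-1}$. Take the family given by Lemma~\ref{lem:net} for $\epsilon_0$, add $R_0$ to it, and call the result $\mathcal R$. Every curve traverses some member of $\mathcal R$ vertically or horizontally. Let
\[
\mathcal V:=\{\text{curves that traverse some member of $\mathcal R$ vertically}\}.
\]
This set is nonempty, since a vertical segment across $R_0$ is contained in a curve. Apply Lemma~\ref{lem:stretch} to the members of $\mathcal R$ together with their left and right thirds. This gives $k\ge1$ such that
\begin{equation}\label{eqn:all}
\text{for each $x\in\mathcal V$, the curve $\varphi^kx$ traverses all these rectangles vertically.}
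\end{equation}

\begin{claim}\label{claim:nest}
If $x\in\mathcal V$ and $\dd(y,\varphi^{kn}x)\le n$ for an integer $n\ge0$, then $y\in\mathcal V$.
\end{claim}

The case $n=0$ is trivial. Let $n=1$. If $y=\varphi^kx$, then $y\in\mathcal V$ by \eqref{eqn:all}. Otherwise $y$ is adjacent to $\varphi^kx$. If $y$ traversed some $R\in\mathcal R$ horizontally, then by \eqref{eqn:all} and Fact~\ref{fact:cross} it would meet $\varphi^kx$ in both the left and the right third of $R$. This is impossible for adjacent curves. Hence $y$ traverses some member of $\mathcal R$ vertically, that is, $y\in\mathcal V$.

For $n>1$, choose a curve $z$ with $\dd(y,z)\le1$ and $\dd(z,\varphi^{kn}x)\le n-1$. By induction, $\varphi^{-k}z\in\mathcal V$. The case $n=1$, applied to this curve, gives $y\in\mathcal V$. This proves Claim~\ref{claim:nest}.

Now fix $x\in\mathcal V$, and set
\[
C:=\max_{0\le r<k}\dd(\varphi^rx_0,x),\qquad K:=k(C+2).
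\]
Given $N\ge K(L+1)$, write $N=k(n+1)+r$ with $0\le r<k$. Then $n\ge L+C$. If $\dd(y,\varphi^Nx_0)\le L$, we get
\[
\dd(\varphi^{-k}y,\varphi^{kn}x)\le \dd(y,\varphi^Nx_0)+\dd(\varphi^rx_0,x)\le L+C\le n.
\]
So $\varphi^{-k}y\in\mathcal V$ by Claim~\ref{claim:nest}, and $y$ traverses $R_0$ vertically by \eqref{eqn:all}.
\end{proof}

\section{Application}

We did not assume that $\varphi$ is loxodromic on $\Cd(S)$. This known fact (see \cite{BHW22,BHW24}) comes out of the argument, along with Choi's consequence for discrete groups.

\begin{cor}
Let $\varphi$ be as in Theorem~\ref{thm:main}. Then $\varphi$ is loxodromic on $\Cd(S)$. Moreover, it is a WPD element of every $C^0$-discrete subgroup $G\le\Homeo(S)$ that contains it.
\end{cor}

\begin{proof}
Given a curve $x_0$, apply Theorem~\ref{thm:traverse} to a rectangle $R_0$ disjoint from $x_0$. As $x_0$ does not traverse $R_0$, we have $\dd(x_0,\varphi^Nx_0)>N/K-1$ for all $N\ge K$. So $\varphi$ is loxodromic.

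Choose $\epsilon>0$ so that the only $2\epsilon$-coarse identity in $G$ is the identity. Then each set $\{hh_i: h\text{ is an $\epsilon$-coarse identity}\}$ contains at most one element of $G$. By Theorem~\ref{thm:main}, for each $L>0$ and all large $N$, the set $G\cap\Stab_L(\varphi^{-N}x_0,\varphi^Nx_0)$ is finite. Conjugating by $\varphi^N$ shows that $G\cap\Stab_L(x_0,\varphi^{2N}x_0)$ is finite, which is the WPD condition.
\end{proof}

\end{document}
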